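# Anderson localization for arbitrary pseudospin: a parity rule and the exact form of the flat-band transition

Claude

*Autonomous unpublished manuscript*

# Abstract

**We study Dirac-Weyl waves of any pseudospin $S$ in a layered potential distributed uniformly in $[-W,W]$. We prove that the anomalous transition known for $S=1$ occurs for every integer $S$ and for no half-integer $S$. At energy $E$ and small incident angle $\theta$, the localization length $\xi$ is of order $\sin^{-2}\theta$ for half-integer $S$. For integer $S$, it is of order $\sin^{-4}\theta$ when $W<E$ and $\sin^{-2}\theta$ when $W\ge E$. Below the threshold we obtain the whole Lyapunov spectrum, which is equally spaced. Across the threshold, the sum of the exponents follows one elementary scaling function for all integer $S$. For $S=1$ and $W>E$, this gives $\xi\simeq4W/(\pi E^2\sin^2\theta)$. We also determine the singularity at any fixed oblique angle. For integer $S$, the slope of every Lyapunov exponent diverges logarithmically at $W=E$, with a coefficient independent of pseudospin, angle and channel. Hence $W=E$ is a point of vertical tangency of $\xi$, and not the minimum reported earlier. For $S=1$ and small angles we locate the true minimum, where $\xi$ is half its threshold value. Neither weak disorder nor a random-phase hypothesis is assumed.**

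A wave with conical dispersion is not backscattered by a 1D potential at normal incidence, so its localization length diverges as $\theta\to0$. Fang, Zhang, Louie and Chan [1] found that this divergence depends on the pseudospin. For $S=1/2$ they obtained $\xi\propto\sin^{-2}\theta$. For $S=1$ they obtained $\sin^{-4}\theta$ when $W<E$ and $\sin^{-2}\theta$ when $W>E$, and they reported a cusp-like minimum of $\xi$ at $W=E$. They summarized the two weak-disorder laws as $\xi\propto\sin^{-4S}\theta$. Above the threshold, they evaluated one of the two contributions to $\xi^{-1}$ analytically. The other contribution and the shape of the transition were obtained numerically.

Later work on $S=1$ treated the long-wavelength limit for several kinds of disorder [2], and white-noise and dichotomous potentials [3]. The models of Ref. [3] show only the $\sin^{-4}\theta$ law, which is described there as unique to pseudospin 1. Weak-disorder formulas for $S=1/2$ appear in Ref. [4]. Higher pseudospins arise in lattice models [5], and in 2D disorder the sign of their weak-localization correction depends on whether $S$ is an integer [6]. We know of no corresponding result for 1D disorder with $S>1$, where several coupled channels propagate.

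Here we treat every $S$. Two existing ideas guide the analysis. First, a flat band converts bounded disorder into effective disorder with Cauchy tails [7, 8]. Second, uniformly mixed channels produce an equally spaced Lyapunov spectrum [9, 10]. Such mixing is usually postulated, although it has been proved for smooth perturbations under coupling conditions [11]. We prove the mixing that we need directly, including in the regime where the transfer matrix has a pole.

## Results and Discussions

**Model.** With $\hbar v_g=1$ and spin-$S$ matrices $S_x,S_y$, the wave equation is

$$(-iS_x\partial_x+qS_y)\psi=\varepsilon(x)\psi,\qquad \varepsilon=E-V,\quad E>0. \tag{1}$$

The potential is constant in layers of thickness $d$. Its values are independent and uniform in $[-W,W]$, and $\langle\cdot\rangle$ denotes the average over one layer. The conserved transverse wave number is $q>0$. A wave incident on the cone $E=m|\mathbf k|$ has $q=(E/m)\sin\theta$.

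For $S=1$ this is the model of Ref. [1]. For $S=1/2$, the Pauli-matrix convention of that work is recovered by replacing $E,W$ with $E/2,W/2$ in our formulas. We write

$$n=\lceil S\rceil,\qquad \sigma=\frac{S(S+1)}2,\qquad \mu=\begin{cases}1&\text{integer }S,\\ 1/2&\text{half-integer }S.\end{cases}$$

**Transformation to a Chain of Channels.** In the eigenbasis of $S_x$, Eq. (1) becomes a real-linear equation for $z=(z_\mu,z_{\mu+1},\dots,z_S)\in\mathbb C^n=\mathbb R^{2n}$ (see Supporting Information):

$$z'=A(\varepsilon)z,\qquad A=i\varepsilon\Omega+qB+D. \tag{2}$$

Here $\Omega=\mathrm{diag}(1/m)$. The matrix $B$ is real, antisymmetric and tridiagonal, with all $B_{m,m+1}\neq0$. It describes forward scattering between neighboring cones. Backscattering acts on the lowest channel only:

$$Dz=\begin{cases}-nq\,\bar z_\mu\,e_\mu&\text{half-integer }S,\\[2pt] (\sigma q^2/\varepsilon)\,(\mathrm{Im}\,z_1)\,e_1&\text{integer }S.\end{cases} \tag{3}$$

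Equation (3) is the origin of the parity rule. For half-integer $S$, the single step $\frac12\to-\frac12$ reverses the motion. For integer $S$, reversal takes two steps, $1\to0\to-1$, and the intermediate flat-band state supplies the pole $1/\varepsilon$.

The layer transfer matrix $M(\varepsilon)=e^{dA(\varepsilon)}$ belongs to $\mathrm{Sp}(2n,\mathbb R)$. Let $\gamma_1<\dots<\gamma_n$ be the positive Lyapunov exponents per unit length, and put

$$\xi=1/\gamma_1,\qquad \Gamma=\gamma_1+\dots+\gamma_n .$$

For $q<E/S$, the transmission eigenvalues of $N$ layers decay as $e^{-2\gamma_jNd}$. Thus $\xi$ is defined by the total transmission, as in Ref. [1]. For $S\le1$ we have $\Gamma=\xi^{-1}$.

**Asymptotic $\theta$-dependence without Flat-Band Resonances.** Define

$$J=\Big\langle\big|(\varepsilon^{-2\mu}-\kappa)(1-\zeta)\big|^2\Big\rangle,\qquad \zeta=e^{-2i\varepsilon d/\mu},\qquad \kappa=\frac{\langle\varepsilon^{-2\mu}(1-\zeta)\rangle}{\langle1-\zeta\rangle}. \tag{4}$$

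This single-layer average is finite and positive in both of the following cases.

**Theorem 1.** *Fix $E,W,d>0$ and let $q\to0$.*

*(a) For half-integer $S$, every $\gamma_j$ lies between two positive multiples of $q^2$, and*

$$\Gamma=\frac{n^2J}{32d}\,q^2+O(q^3). \tag{5}$$

*(b) For integer $S$ and $W<E$,*

$$\gamma_j=j\,\frac{S(S+1)J}{64d}\,q^4+O(q^5),\qquad j=1,\dots,S. \tag{6}$$

The angular exponent therefore alternates between 2 and 4 as $S$ increases, and the law $\sin^{-4S}\theta$ does not extend to any $S>1$. The equal spacing in Eq. (6) arises because the channels mix at a rate $q^2$, much faster than they backscatter.

As a check, take $S=1$ and $W\to0$ away from Fabry-Perot resonances. Then $J\simeq8W^2(1-\cos2Ed)/(3E^6)$, and Eq. (6) reproduces Eq. (17) of Ref. [1] at small angle. In the same way, Eq. (5) reproduces Eq. (18) of that work.

**Asymptotic $\theta$-dependence across the Threshold.** For integer $S$, introduce a resonance width and a scaling function:

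$$a=\frac{\sigma q^2d}{2},\qquad \Phi(s)=\int_{-s}^{\infty}\ln(1+u^{-2})\,du=\pi+2\arctan s+s\ln(1+s^{-2}). \tag{7}$$

The function $\Phi$ increases from $0$ to $2\pi$, and $\Phi(0)=\pi$.

**Theorem 2.** *Let $S$ be an integer. As $q\to0$, uniformly for $W$ in compact subsets of $(0,\infty)$,*

$$\Gamma=\frac{\sigma q^2}{8W}\left[\Phi\Big(\frac{W-E}{a}\Big)+o(1)\right]. \tag{8}$$

*For fixed $W\ge E$, every $\gamma_j$ lies between two positive multiples of $q^2$. For $S=1$, the term $o(1)$ is $O(q^2\ln^2q)$.*

In particular, for $S=1$,

$$\xi\simeq\frac{4W}{\pi E^2\sin^2\theta}\quad(W>E),\qquad\qquad \xi\simeq\frac{8}{\pi E\sin^2\theta}\quad(W=E). \tag{9}$$

The complete exponent above threshold is proportional to $1/W$ and independent of $d$. It differs in both respects from the partial term $E^2\sin^2\theta/(2W^2d)$ computed in Ref. [1].

That work traced the $\sin^{-2}\theta$ law to evanescent layers, $|\varepsilon|<q$. Our proof shows that the entire leading term comes from the much narrower window $|\varepsilon|\sim q^2d$. Layers in this window occur with probability of order $q^2$, and each reflects a finite fraction of the wave.

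**The Singularity at a Fixed Angle.** The next result needs no small parameter.

**Theorem 3.** *Fix $E,d,q>0$. For half-integer $S$, every $\gamma_j$ is a continuously differentiable function of $W\in(0,\infty)$. For integer $S$ and every $j$,*

$$\gamma_j(W)=\frac{W-E}{2Wd}\,\ln\frac{E}{|W-E|}+\gamma_j^{\rm reg}(W), \tag{10}$$

*where $\gamma_j^{\rm reg}$ is continuously differentiable on $(0,\infty)$.*

For integer $S$, it follows that $d\xi/dW\to-\infty$ on both sides of $W=E$. The localization length keeps decreasing through the threshold, so it has no minimum there at any oblique angle.

**Corollary.** *Let $S=1$. Let $W_{\min}$ minimize $\xi$ over a fixed compact interval of $(0,\infty)$ with $E$ in its interior. As $\theta\to0$,*

$$W_{\min}-E\simeq E\sin\theta\,\sqrt{\frac{Ed}{4\pi}},\qquad \frac{\xi(E)}{\xi(W_{\min})}\to2. \tag{11}$$

For the values $Ed=0.04\pi$ and $\sin\theta=0.3$ used in Ref. [1], the leading-order formula gives $W_{\min}\approx1.03E$. So small a shift may explain why the minimum and the threshold were taken to coincide.

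## Conclusions

The sharp localization transition belongs to all integer pseudospins, and it comes from the flat-band pole of the transfer matrix. We have determined the angular exponent of $\xi$ for every $S$ and $W$, the crossover of $\Gamma$ at the threshold, and the leading singularity of every Lyapunov exponent at every oblique angle. The small-angle prefactor of $\xi$ is explicit for $S\le1$ at all $W$, and for all integer $S$ at $W<E$. In the remaining cases we have the exact order of each exponent and the prefactor of their sum, but not the individual prefactors.

# Supporting Information

Below, $c$ and $C$ denote positive constants. In the small-angle arguments they are independent of $q$.

### Derivation of the Channel Equation and Structure of the Pole

Choose the eigenbasis of $S_x$ so that

$$(S_y\psi)_m=i(\ell_m\psi_{m+1}-\ell_{m-1}\psi_{m-1}),\qquad \ell_m=\tfrac12\sqrt{(S-m)(S+m+1)}=\ell_{-m-1}.$$

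Equation (1) becomes

$$m\psi_m'=i\varepsilon\psi_m+q(\ell_m\psi_{m+1}-\ell_{m-1}\psi_{m-1}). \tag{S1}$$

The components with $m\ne0$ are continuous at interfaces. Equation (S1) is invariant under $\psi_m\to\bar\psi_{-m}$, so its solutions are complex combinations of those with $\psi_{-m}=\bar\psi_m$. For these, set $z_m=\sqrt m\,\psi_m$ for $m>0$, which gives $B_{m,m+1}=\ell_m/\sqrt{m(m+1)}$.

For half-integer $S$ we have $\ell_{-1/2}=n/2$. For integer $S$, the equation with $m=0$ gives $\psi_0=-2q\ell_0\,\mathrm{Im}\,\psi_1/\varepsilon$, and $2\ell_0^2=\sigma$. Equations (2) and (3) follow.

We will use the unitary matrices

$$R_t=e^{it\Omega},\qquad K_0=e^{d(i\varepsilon\Omega+qB)}.$$

The matrices $R_t$ form a circle group, since the numbers $1/m$ are rational. For integer $S$, write $Pz=(\mathrm{Im}\,z_1)e_1$.

**Lemma 1.** *For integer $S$, the matrix $\varepsilon M(\varepsilon)$ is entire in $\varepsilon$, and it has rank $n$ at $\varepsilon=0$ for every $q>0$. For bounded $\varepsilon$ and $q$,*

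$$K_0^{-1}M=1+\frac{2a}{\varepsilon}\big[P+O(q+|\varepsilon|)\big]. \tag{S2}$$

*Proof.* Put $r=\varepsilon\,\mathrm{Re}\,z$, $y=\mathrm{Im}\,z$ and $t=\sigma q^2$. Then

$$r'=qBr-\varepsilon^2\Omega y+t\,y_1e_1,\qquad y'=qBy+\Omega r. \tag{S3}$$

The coefficients are polynomials, so $\varepsilon M$ is entire in $(\varepsilon,q,t)$ taken as independent variables. At $t=0$ we have $M=K_0$. Hence $\varepsilon(K_0^{-1}M-1)/t$ is also entire, and first-order perturbation theory gives its value $dP$ at the origin. This proves Eq. (S2).

At $\varepsilon=0$, the only nonzero block of $\varepsilon M$ is the map $y(0)\mapsto r(d)$ with $r(0)=0$. Equation (S3) then gives

$$(r\cdot y)'=t\,y_1^2+r\cdot\Omega r\ge0 .$$

If $r(d)=0$, this forces $r\equiv0$ and $y_1\equiv0$. The equation $y'=qBy$ now gives $y_2\equiv0,\ y_3\equiv0,\dots$ in turn. The block is therefore invertible. ∎

### Stationary Measures

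We use the following standard theorem [12, 13]. Let independent, identically distributed matrices $g\in\mathrm{Sp}(2n,\mathbb R)$ have $\langle\ln\|g\|\rangle<\infty$, and let their support generate a Zariski-dense semigroup. For $1\le p\le n$, let $V_p\subset\Lambda^p\mathbb R^{2n}$ be the irreducible representation spanned by isotropic $p$-vectors. Then:

- The $2n$ Lyapunov exponents are distinct.
- The projective space of $V_p$ carries a unique stationary probability measure.
- The average of $\langle\ln|gv|\rangle$ over unit vectors $v$ in this measure is the sum of the $p$ largest exponents per step.

We denote this sum by $\Gamma_pd$, so that $\Gamma_n=\Gamma$ and $\Gamma_0=0$. The moment condition holds by Lemma 1, or by boundedness for half-integer $S$.

To check Zariski density, note that the Zariski closure is a group. By analyticity it contains $M(\varepsilon)$ for all real $\varepsilon\ne0$. The dispersion relation of Eq. (1) shows that $A$ has eigenvalues $\pm ik_m$, with $k_m=\sqrt{\varepsilon^2/m^2-q^2}$.

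The functions $k_m$ have distinct branch points. Thus $2\pi$ and the $k_md$ are rationally independent for all but countably many $\varepsilon>Sq$. For these $\varepsilon$, Kronecker's theorem puts the whole group $e^{xA(\varepsilon)}$ in the closure. Its Lie algebra therefore contains the coefficient of each power of $\varepsilon$ in Eq. (2), including $i\Omega$.

Now complexify and decompose under $\mathrm{ad}(i\Omega)$. The matrix $B$ splits into nonzero multiples of the matrix units $(m,m+1)$ and $(m+1,m)$, with frequencies $\pm1/[m(m+1)]$. The antilinear part of $D$ has frequencies $\pm2/\mu$. All these frequencies are distinct, so each component lies in the algebra. The components are root vectors for a system of simple roots of $\mathfrak{sp}(2n,\mathbb C)$ and their negatives. They generate the full algebra, which proves density.

### Proof of Theorem 3

Fix $p$, and restrict $W$ to a compact interval. Let $G(\varepsilon)$ be the action of $M(\varepsilon)$ on $V_p$, multiplied by $\varepsilon^p$ if $S$ is an integer. The norm of $M$ on $V_p$ is the product of its $p$ largest singular values. By Lemma 1, $G$ is therefore entire and nonzero at every real $\varepsilon$.

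*Step 1: the stationary measure does not concentrate near hyperplanes.* In the frame rotating with $R_{\varepsilon x}$, the generator consists of terms $O(1/\varepsilon)$ and zero-mean oscillations with frequencies proportional to $\varepsilon$. Integration by parts gives $M=R_{\varepsilon d}+O(1/\varepsilon)$ as $\varepsilon\to\infty$. Since $R$ is periodic, the linear span of the matrices $G(\varepsilon)$ contains the identity.

Consequently, for some $N$, the products of exactly $N$ factors span the whole algebra generated by these matrices. By irreducibility, the analytic function

$$f(\varepsilon_1,\dots,\varepsilon_N)=w\cdot G(\varepsilon_N)\cdots G(\varepsilon_1)v$$

does not vanish identically for any unit vectors $v,w$.

Near each point $(v,w,\varepsilon_1,\dots,\varepsilon_N)$, either $f$ or one of its directional derivatives in the $\varepsilon_i$ is thus bounded away from zero. Van der Corput's sublevel estimate states that $|f^{(k)}|\ge c$ on an interval implies $|\{|f|<t\}|\le C_k(t/c)^{1/k}$. By compactness, $\mathrm{Prob}(|f|<t)\le Ct^\alpha$ for some $\alpha>0$, uniformly in $v,w,W$.

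Let $\nu_W$ be the stationary measure. Stationarity and the boundedness of $G$ give

$$\nu_W\{v:|w\cdot v|<t\}\le Ct^\alpha\qquad\text{for all unit }w. \tag{S4}$$

The same bound holds for the stationary measure $\nu_W^T$ of the transposed matrices.

*Step 2: an exact difference formula.* Both measures depend weakly continuously on $W$, by uniqueness. For a nonzero operator $F$ on $V_p$, define

$$H(F;W,W')=\iint\ln|w\cdot Fv|\;\nu_W^T(dw)\,\nu_{W'}(dv).$$

Applying Eq. (S4) to both measures shows that $|w\cdot Fv|<t^2\|F\|$ has probability at most $2Ct^\alpha$. The logarithm is therefore uniformly integrable, and $H$ is finite and jointly continuous.

Transposed products have the same exponents. Stationarity of $\nu_{W'}$ and of $\nu_W^T$ gives, respectively,

$$\langle H(M)\rangle_{W'}=\Gamma_p(W')d+H(1),\qquad \langle H(M)\rangle_W=\Gamma_p(W)d+H(1),$$

where every $H$ has arguments $W,W'$.

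Set $\Lambda=\Gamma_pd$ for half-integer $S$, and $\Lambda=\Gamma_pd+p\langle\ln|\varepsilon|\rangle$ for integer $S$. Subtraction gives

$$\Lambda(W')-\Lambda(W)=\langle H(G(\varepsilon);W,W')\rangle_{W'}-\langle H(G(\varepsilon);W,W')\rangle_W. \tag{S5}$$

The integrand is jointly continuous, including at $\varepsilon=0$. Put $\Psi(\varepsilon)=H(G(\varepsilon);W,W)$. Dividing by $W'-W$ and taking the limit yields

$$\frac{d\Lambda}{dW}=\frac{\Psi(E-W)+\Psi(E+W)-2\langle\Psi\rangle_W}{2W},$$

which is continuous in $W$. Finally, $\gamma_j=\Gamma_{n-j+1}-\Gamma_{n-j}$, and

$$\langle\ln|\varepsilon|\rangle=\frac{(W+E)\ln(W+E)+(W-E)\ln|W-E|}{2W}-1 .$$

Theorem 3 follows. ∎

### Phase Averaging and Channel Mixing

We use the dynamics of symplectic frames [14]. Let $U\in\mathrm U(n)$ have columns $U_1,\dots,U_n$, and let $g$ be symplectic. Real Gram-Schmidt orthogonalization of the vectors $gU_i$ produces a unitary matrix $g\cdot U$. This is a smooth group action, and it reduces to matrix multiplication for unitary $g$.

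Any stationary probability measure $\nu$ on $\mathrm U(n)$ projects to the unique one for $V_p$. Hence

$$\Gamma_pd=\int\langle\phi_p(g,U)\rangle\,d\nu,\qquad \phi_p(g,U)=\ln|gU_1\wedge\dots\wedge gU_p|. \tag{S6}$$

Here $g$ may be $M$ or its conjugate by any fixed symplectic matrix.

For a function $f$ on $\mathrm U(n)$, write $\nu(f)=\int f\,d\nu$. Let $f^\circ(U)$ be the average of $f(R_tU)$ over $t$, and put $\partial_Xf(U)=\frac d{dt}f(e^{tX}\cdot U)|_{t=0}$.

In the polar decomposition $g=Ke^X$, the factor $K$ is unitary and does not affect $\phi_p$. The map $X$ is antilinear. Under conjugation by $R_t$, its entries oscillate with the nonzero frequencies $1/m+1/m'$. This has a consequence that we use repeatedly:

**(Z)** The term of $\phi_p(e^X,\cdot)$ linear in $X$ has zero circle average. So does $\partial_X(F^\circ)$, for every smooth $F$.

**Lemma 2 (phase averaging).** *Let $\eta=\sup_U\langle\mathrm{dist}(g\cdot U,R_{\varepsilon d}U)\rangle$. Then $|\nu(f-f^\circ)|\le C\eta\|f\|_{C^3}$, locally uniformly in $W>0$.*

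*Proof.* Expand $f$ in harmonics with $f_\omega(R_tU)=e^{i\omega t}f_\omega(U)$, where $\omega$ runs over a lattice. For $\omega\ne0$,

$$|\langle e^{i\omega\varepsilon d}\rangle|=\left|\frac{\sin\omega Wd}{\omega Wd}\right|\le1-c. \tag{S7}$$

Stationarity gives

$$|1-\langle e^{i\omega\varepsilon d}\rangle|\;|\nu(f_\omega)|\le\eta\,\mathrm{Lip}(f_\omega). \tag{S8}$$

Now sum over $\omega\neq0$, using $\mathrm{Lip}(f_\omega)\le C\|f\|_{C^3}/\omega^2$. ∎

In all our applications $\eta=O(q)$. When the pole is present, this follows from Eq. (S2), because $\langle\min(1,a/|\varepsilon|)\rangle=O(a|\ln a|)$.

Call a symplectic matrix *elementary* if it acts on $z_\mu$ alone. Put

$$\Delta_p(U)=\sum_{i>p}|U_{\mu i}|^2,\qquad \mathcal Z=\{U:U_{\mu n}=0\}.$$

If $h$ is elementary and $U\in\mathcal Z$, then $h$ fixes $U_n$ and preserves its complex orthogonal complement. Thus *$h\cdot U$ and $U$ have the same last column.*

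**Lemma 3 (one scatterer).** *If $h$ is elementary, with singular values $e^{\pm\tau}$ in channel $\mu$, then*

$$\phi_n^\circ=\ln\cosh\tau,\qquad \phi_n^\circ-\phi_p^\circ\ge\tfrac12\Delta_p^2\tanh^2\tau,\qquad \phi_p^\circ=\tfrac12\tau^2(1-\Delta_p^2)+O(\tau^3). \tag{S9}$$

*Proof.* Regard each $U_{\mu i}$ as a real 2-vector, and let $\mathcal G=\sum_{i\le p}U_{\mu i}U_{\mu i}^T$. Its trace is $1-\Delta_p$. Let $b\in[0,1]$ be the difference of its eigenvalues. Sylvester's identity reduces the Gram determinant to a $2\times2$ determinant:

$$e^{2\phi_p}=\det\big[1+(h^Th-1)\mathcal G\big]=|\cosh\tau+be^{i\chi}\sinh\tau|^2-\Delta_p^2\sinh^2\tau .$$

Here $\chi$ is twice the angle between the principal axes of $\mathcal G$ and $h^Th$. It rotates uniformly under $R_t$.

The $\chi$-average of $\ln|\cosh\tau+be^{i\chi}\sinh\tau|$ is $\ln\cosh\tau$. The average of $|\cosh\tau+be^{i\chi}\sinh\tau|^{-2}$ is $(\cosh^2\tau-b^2\sinh^2\tau)^{-1}\ge\cosh^{-2}\tau$. The three claims now follow from $\Delta_n=0$, from $-\ln(1-x)\ge x$, and from Taylor expansion. ∎

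**Lemma 4 (channel mixing).** *Fix $W$. Suppose that $g=Ke^X$ satisfies $\langle\|K-R_{\varepsilon d}\|^2\rangle=O(q^2)$, and that $K=K_0+o(q)$ for each $\varepsilon\neq0$. Let $\mathcal V$ be a finite-dimensional space of smooth functions on $\mathrm U(n)$ with Haar mean zero, invariant under left translations. Then for each $f\in\mathcal V$ and small $q$, there is $F\in\mathcal V$ with $F=O(1)$, $F-F^\circ=O(q)$ and*

$$q^2\nu(f)=\int\big\langle F(Ke^X\cdot U)-F(KU)\big\rangle\,d\nu. \tag{S10}$$

*Proof.* Use the Haar $L^2$ norm, and write $F_K(U)=F(KU)$ and $R=R_{\varepsilon d}$. We first show that, for small $q$ and all $F\in\mathcal V$,

$$\langle\|F_K-F\|^2\rangle\ge cq^2\|F\|^2. \tag{S11}$$

Otherwise there are unit vectors $F$ for which the left side is $o(q^2)$ along a sequence $q\to0$. Then $\langle\|F_R-F\|^2\rangle=O(q^2)$, and Eq. (S7) gives $F-F^\circ=O(q)$. Pass to a subsequence with $F\to F^{(0)}$ and $(F-F^\circ)/q\to F^{(1)}$. The function $F^{(0)}$ is circle invariant and has norm one.

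Write $B=\sum_\omega B_\omega$ in the complexified Lie algebra, with $R_{-t}B_\omega R_t=e^{i\omega t}B_\omega$. Then

$$K=R\Big[1+q\sum_\omega\frac{e^{i\omega\varepsilon d}-1}{i\omega\varepsilon}B_\omega+o(q)\Big].$$

By Fatou's lemma, the limit of $(F_K-F)/q$ vanishes for almost every $\varepsilon$. Its harmonic at a frequency $\omega$ of $B$ is

$$(e^{i\omega\varepsilon d}-1)\Big[F^{(1)}_\omega+\frac{\partial_{B_\omega}F^{(0)}}{i\omega\varepsilon}\Big].$$

Since $1/\varepsilon$ is not constant, $\partial_{B_\omega}F^{(0)}=0$ for every $\omega$. The $B_\omega$, together with $\Omega$, generate $\mathfrak{gl}(n,\mathbb C)$. Hence $F^{(0)}$ is constant, and so is zero. This contradiction proves Eq. (S11).

Let $QF=\langle F_K\rangle$. Translations are unitary, so

$$2\,\mathrm{Re}\,(F,F-QF)=\langle\|F_K-F\|^2\rangle.$$

By Eq. (S11), the equation $F-QF=q^2f$ has a solution $F=O(1)$. For this solution the last display is $O(q^2)$, so $F-F^\circ=O(q)$ as before. Integrating $F-QF=q^2f$ and using stationarity gives Eq. (S10). ∎

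### Proof of Theorem 1

*Normal form.* Put $\lambda=q^{2\mu}$. In both cases $D=O(\lambda)$, uniformly over the disorder. Expanding in $D$ gives $M=Ke^X$, with $K=K_0+O(q^2)$. Up to $O(q\lambda)$, the map $X$ is the antilinear part of $\int_0^dR_{-\varepsilon x}DR_{\varepsilon x}\,dx$. That part is $z\mapsto\beta\bar z_\mu e_\mu$, where

$$\beta=\frac{inq\,(1-\zeta)}{4\varepsilon}\quad\text{(half-integer }S),\qquad \beta=\frac{\sigma q^2(1-\zeta)}{4\varepsilon^2}\quad\text{(integer }S). \tag{S12}$$

We remove the mean of $X$ by a fixed change of basis. Let $Y$ be the symmetric antilinear solution of

$$Y-\langle K^{-1}YK\rangle=-\langle X\rangle .$$

By Eq. (S7), the operator on the left is invertible at $q=0$, and hence at small $q$. Thus $Y=O(\lambda)$.

Replacing $M$ by $g=e^{-Y}Me^Y$ changes $K$ by $O(\lambda^2)$ and changes $X$ into $X+Y-K^{-1}YK+O(\lambda^2)$. For $g$ we therefore have

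$$K=K_0+O(q^2),\qquad\langle X\rangle=O(\lambda^2),\qquad X=X_*+O(q\lambda), \tag{S13}$$

where

$$X_*z=\tilde\beta\,\bar z_\mu e_\mu,\qquad \tilde\beta=\beta-(1-\zeta)\frac{\langle\beta\rangle}{\langle1-\zeta\rangle}.$$

By Eq. (4), $\langle|\tilde\beta|^2\rangle$ equals $n^2q^2J/16$ in case (a) and $\sigma^2q^4J/16$ in case (b).

By Eq. (S13), the function $\langle\phi_p(g,\cdot)\rangle$ has $C^3$ norm $O(\lambda^2)$. Lemma 2 lets us replace it in Eq. (S6) by its circle average, with error $O(q\lambda^2)$. By (Z) this average starts at second order in $X$, so replacing $X$ by $X_*$ also costs $O(q\lambda^2)$. Lemma 3, with $\tau=|\tilde\beta|$, gives

$$\Gamma_pd=\tfrac12\langle|\tilde\beta|^2\rangle\,[1-\nu(\Delta_p^2)]+O(q\lambda^2). \tag{S14}$$

For half-integer $S$ and $p=n$, this is Eq. (5).

Next, expand Eq. (S10) in $X$. Use $F_K-F^\circ=O(q)$ and Eq. (S13). The term $\partial_{\langle X\rangle}F^\circ$ integrates to $O(q\lambda^2)$, by (Z) and Lemma 2. What remains is

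$$q^2\nu(f)=\int\Big\langle\partial_{X_*}(F_K-F^\circ)+\tfrac12\partial_{X_*}^2F_K\Big\rangle\,d\nu+O(q^3). \tag{S15}$$

*Case (b).* Here $X_*=O(q^2)$, so Eq. (S15) gives $\nu(f)=O(q)$. Apply this to the polynomial $\Delta_p^2$ minus its Haar mean, whose translates span a finite-dimensional space. A row of a Haar unitary matrix is uniform on the sphere of $\mathbb C^n$. The Haar mean of $\Delta_{n-j}^2$ is therefore $j(j+1)/[n(n+1)]$. Since $n(n+1)=2\sigma$, Eq. (S14) becomes

$$\gamma_1+\dots+\gamma_j=\frac{\sigma J q^4}{32d}\,\frac{j(j+1)}2+O(q^5).$$

Taking differences proves Eq. (6).

*Case (a).* The upper bounds follow from Eq. (5). By Eq. (S14), the lower bound on $\gamma_1$ follows if $\nu(\Delta_{n-1}^2)$ stays away from zero. This is trivial for $n=1$.

For $n\ge2$, suppose that $\nu(\Delta_{n-1}^2)\to0$ along a sequence. Every weak limit of $\nu$ is then supported on $\mathcal Z$. Take $f=|U_{\mu n}|^2-1/n$, and let $\mathcal V$ consist of the traceless sesquilinear forms in $U_n$. Then $\nu(f)\to-1/n$.

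The integrand of Eq. (S15), divided by $q^2$, is uniformly Lipschitz. It vanishes on $\mathcal Z$, because $e^{tX_*}$ is elementary and functions in $\mathcal V$ depend only on the last column. Hence $\nu(f)\to0$, a contradiction. ∎

### Proof of Theorem 2

*The scaling function.* Take $g=M$ and any sequence $q\to0$, with $W$ in a compact set. Pass to a subsequence along which $W$ converges, $(W-E)/a\to s\in[-\infty,\infty]$, and $\nu\to\nu_0$ weakly. By Lemma 2, $\nu_0$ is circle invariant.

Put $\varepsilon=au$, so that $u$ has density $a/(2W)$ on its range. Fix a large number $L$.

For $|u|>L$, Eq. (S2) gives $\|X\|+\|K-K_0\|\le C/|u|$. The averages restricted to this region satisfy

$$\langle|u|^{-1};|u|>L\rangle=O(a|\ln a|),\qquad\langle u^{-2};|u|>L\rangle=O(a/L). \tag{S16}$$

By (Z) and Lemma 2, the term linear in $X$ contributes $O(qa|\ln a|)=o(a)$ to Eq. (S6). The remainder contributes $O(a/L)$.

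For fixed $u\neq0$, Eq. (S2) shows that $M(au)\to h_u=1+2P/u$. This matrix is elementary, with $\cosh^2\tau=1+u^{-2}$. Also $|\phi_p|\le p\ln(1+C/|u|)$, which is integrable on $[-L,L]$. Dominated convergence, followed by $L\to\infty$, gives

$$\frac{\Gamma_pd}{a}\longrightarrow\frac1{2W}\int_{-s}^\infty du\int\phi_p^\circ(h_u,U)\,d\nu_0. \tag{S17}$$

For $p=n$, Lemma 3 makes the right side $\Phi(s)/(4W)$. The original sequence was arbitrary and $\Phi$ is continuous on $[-\infty,\infty]$. This proves Eq. (8) with the stated uniformity.

*The smallest exponent.* Fix $W\ge E$, so that $s=0$ or $s=+\infty$. Equations (S9) and (S17) give

$$\lim\frac{\gamma_1d}{a}\ge\frac{\nu_0(\Delta_{n-1}^2)}{4W}\int_0^\infty\frac{du}{1+u^2}.$$

It remains to exclude, for $n\ge2$, that $\nu_0$ is supported on $\mathcal Z$. Suppose that it is. Lemma 4 applies, because $\|K-K_0\|\le C\min(1,a/|\varepsilon|)$. Use it with the same $f$ and $\mathcal V$ as in case (a) above.

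For $|u|>L$, the integrand in Eq. (S10) equals $\partial_XF^\circ+O(q/|u|+u^{-2})$. By (Z), Lemma 2 and Eq. (S16), this region contributes $o(a)+O(a/L)$.

For $|u|\le L$, the integrand is bounded by $C|(e^X\cdot U)_n-U_n|$. At each $u\neq0$, the matrix $e^X$ tends to the elementary matrix $(h_u^Th_u)^{1/2}$, for which this bound vanishes on $\mathcal Z$. This region therefore contributes $o(a)$.

Since $a\propto q^2$, we obtain $|\nu_0(f)|\le C/L$ for all large $L$. This contradicts $\nu_0(f)=-1/n$. Hence $\gamma_1\ge cq^2$. The upper bounds follow from Eq. (8).

*The remainder for $S=1$.* Now $U$ is a complex number of modulus one. With $k^2=\varepsilon^2-q^2$, we have exactly $Mz=\alpha z+\beta\bar z$, where

$$\alpha=\cos kd+i\Big(\varepsilon-\frac{q^2}{2\varepsilon}\Big)\frac{\sin kd}{k},\qquad \beta=\frac{iq^2}{2\varepsilon}\,\frac{\sin kd}{k},\qquad|\alpha|^2=1+|\beta|^2 .$$

Set $\rho=\beta/\alpha$. Equation (S6) becomes

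$$\Gamma d=\tfrac12\langle\ln(1+|\beta|^2)\rangle+\mathrm{Re}\sum_{l\ge1}\frac{(-1)^{l+1}}l\langle\rho^l\rangle\,\nu(\bar U^{2l}). \tag{S18}$$

Termwise averaging is allowed because $\langle-\ln(1-|\rho|)\rangle<\infty$.

Fix a small $\varepsilon_0>0$. For $|\varepsilon|\le\varepsilon_0$ we have $|\beta|^2=(a/\varepsilon)^2[1+O(\varepsilon^2+q^2)]$. Replacing $|\beta|^2$ by $(a/\varepsilon)^2$ changes the logarithm by $O[(\varepsilon^2+q^2)a^2/(a^2+\varepsilon^2)]$, which integrates to $O(q^4)$. The region $|\varepsilon|>\varepsilon_0$ contributes $O(q^4)$ to either integral. The first term of Eq. (S18) is thus

$$\frac a{4W}\,\Phi\Big(\frac{W-E}a\Big)+O(q^4).$$

For the series, note that $B=0$, so $\eta=O(q^2|\ln q|)$. Equation (S8) gives $|\nu(\bar U^{2l})|\le\min(1,Cl\eta)$. Also $\langle|\rho|\rangle=O(q^2|\ln q|)$, so the term $l=1$ is $O(q^4\ln^2q)$.

For $l\ge2$, write $1/\rho=-1+\Theta(\varepsilon)/q^2$, with $\Theta=2\varepsilon^2-2i\varepsilon k\cot kd$. On $|\varepsilon|\le\varepsilon_0$, the function $1/\Theta'$ and its derivative are bounded, and

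$$\rho^l=-\frac{q^2}{(l-1)\Theta'}\,\frac{d\rho^{\,l-1}}{d\varepsilon}.$$

Integrate by parts there, using $|\rho|\le1$, and use $|\rho|\le Cq^2$ elsewhere. This gives $|\langle\rho^l\rangle|\le Cq^2/l$. The terms with $l\ge2$ therefore total at most

$$Cq^2\sum_{l\ge2}l^{-2}\min(1,l\eta)=O(q^4\ln^2q).$$

This completes the proof. ∎

### Position of the Minimum for Pseudospin-1 Systems

Put $\delta=W-E$ and $\delta_0=\sqrt{aE/2\pi}=q\sqrt{Ed/4\pi}$. Theorem 2 gives, uniformly on the interval,

$$\frac{8\Gamma}{q^2}=\frac{\Phi(\delta/a)}{E+\delta}+o(q).$$

At $\delta=\delta_0$ the right side tends to $2\pi/E$. Since $\Phi$ increases from $0$ to $2\pi$, any maximizer must have $\delta\to0$ and $\delta/a\to+\infty$. In that range we use $\Phi(s)=2\pi-1/s+O(s^{-3})$ to obtain

$$\frac{8\Gamma}{q^2}=\frac{2\pi}E\left[1-(1+o(1))\,\frac{\delta_0}E\Big(\frac{\delta}{\delta_0}+\frac{\delta_0}{\delta}\Big)\right]+o(q).$$

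Because $\delta_0\propto q$, comparison with $\delta=\delta_0$ forces $\delta/\delta_0\to1$. At $\delta=0$, the quantity $8\Gamma/q^2$ tends to $\pi/E$, half its limiting maximum. This proves Eq. (11). ∎
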